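\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}
\title{The spectral gap of random walk Metropolis:\\ sharp constants and an anisotropic Poincar\'e inequality}
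\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every target on $\R^d$ with an $L$-smooth potential, convex or not, we identify the spectral gap of the random walk Metropolis algorithm with proposal variance $\varsigma^2/(Ld)$ up to a factor $1+\mathcal O(d^{-1/2})$. It is the gap of an explicit diffusion which moves more slowly across the level sets of the potential than along them. This yields the sharp constant in the $m/(Ld)$ lower bound for $m$-strongly convex potentials, and the exact limit for product targets. For an isotropic Gaussian target the limiting gap is largest at acceptance rate $0.355$, not $0.234$. We also give an explicit bound for all dimensions and step sizes.
\end{abstract}

\section{Introduction}

Let $\pi\propto\exp(-U)$ be a probability density on $\R^d$. The random walk Metropolis (RWM) kernel $P$ proposes to move from $x$ to $x+\sigma Z$, where $Z\sim\mathcal N(0,\Id)$, and accepts with probability $1\wedge\pi(x+\sigma Z)/\pi(x)$. Suppose that $U$ is $m$-strongly convex and $L$-smooth, and write $\kappa=L/m$ and $\sigma=\varsigma/\sqrt{Ld}$.

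Andrieu, Lee, Power and Wang \cite[Section~5.3]{ALPW22} proved that $\Gap(P)\ge 8.94\times10^{-10}\,\varsigma^2/(\kappa d)$ when $U$ is spherically symmetric and $\varsigma\le0.073$. In \cite[Theorem~1]{ALPW24} they removed both restrictions and obtained
\begin{equation}\label{eq:old}
\Gap(P)\ge 1.972\times10^{-4}\,\varsigma^2e^{-2\varsigma^2}\,\frac1{\kappa d},
\end{equation}
which is the best bound for this class that we know of. Its right-hand side never exceeds $3.7\times10^{-5}/(\kappa d)$, and its authors doubt that either the constant or the maximizing $\varsigma$ is the true one. Later work has treated non-smooth \cite{LT26} and steep \cite{Pow26} potentials. All of these arguments pass through isoperimetry and Cheeger's inequality.

Exact constants are available from the optimal scaling theory of Roberts, Gelman and Gilks \cite{RGG97}, which was recast in terms of Dirichlet forms in \cite{ZBK17}. That theory recommends $\varsigma\approx2.38$ for a Gaussian target. It describes finitely many coordinates of the chain, however, and so gives no lower bound on the gap, which is an infimum over all functions.

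We compute the gap itself. For a standard normal variable $G$ put
\[
\Psi_k(t):=\Ebb\big[(G-t)^k\,\mathbf 1\{G>t\}\big],\qquad t\ge0,\quad k=0,1,2.
\]
We show that, as $d\to\infty$ and uniformly in $m$ and $L$, the smallest gap over all $m$-strongly convex, $L$-smooth potentials is
\[
(1+o(1))\,\frac{\varsigma^2}{\kappa d}\,\min\big\{\Psi_0(\varsigma/2),\ (1+\kappa)\Psi_2(\varsigma/2)\big\}.
\]
At the best $\varsigma$ this is about $0.663/(\kappa d)$ if $\kappa\ge1.4$, and $0.608/d$ if $\kappa=1$. The first term in the minimum is the one predicted by \cite{RGG97}. The second comes from the slow relaxation of $U$ itself. The formula is derived from an asymptotic identity for the gap of each individual smooth target, which needs no convexity or product structure.

The function $\Psi_2$ has appeared in this subject before. Jourdain, Leli\`evre and Miasojedow \cite[equation~(20) and Section~4]{JLM14} found it in the entropy dissipation rate of the mean-field limit of RWM on product targets, and proposed tuning the step size by maximizing that rate. Their results concern the limiting equation and not the gap of the chain.

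\subsection{A roadmap}
\begin{itemize}
\item Section~\ref{sec:main} states the three main theorems and explains their range.
\item Section~\ref{sec:coupling} shows that a coupling condition lets one replace an arbitrary function by a Lipschitz one. This takes the place of Cheeger's inequality. It proves the non-asymptotic bound and confirms a conjecture of Liu and Tong \cite{LT26}.
\item Section~\ref{sec:comparison} compares the Dirichlet form of $P$ with that of an anisotropic diffusion.
\item Section~\ref{sec:optimal} minimizes the gap of this diffusion over strongly convex potentials.
\item Section~\ref{sec:examples} treats the choice of step size and product targets.
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item $U$ is \emph{$L$-smooth} if $\nabla U$ is $L$-Lipschitz. Second derivatives are understood almost everywhere. We always set $\sigma=\varsigma/\sqrt{Ld}$.
\item $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm. The norm and inner product of $\mathrm L^2(\pi)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The Sobolev space of $\pi$ is $H^1$, and $\|h\|_H:=\|h\|+\|\nabla h\|$.
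\item $\lambda(\pi):=\inf\|\nabla f\|^2/\Var_\pi(f)$, over nonconstant $f\in H^1$, is the reciprocal of the Poincar\'e constant.
\item $\calE(f,g):=\langle f,(\Id-P)g\rangle$, $\calE(f):=\calE(f,f)$ and $\Gap(P):=\inf\calE(f)/\Var_\pi(f)$. Bounded $f$ suffice in this infimum. The RWM kernel is a positive operator \cite[Lemma~3.1]{Bax05}, so this is also its absolute spectral gap.
\item $\gamma$ is the standard Gaussian measure on $\R^d$, and $\varphi_d$ is its density.
\item $C$ denotes an absolute constant and $K$ a quantity of the form $e^{C(1+\varsigma^2)}$. Both may change from line to line. We write $X\lesssim Y$ for $X\le KY$.
\end{itemize}
The functions $\Psi_k$ are decreasing and Lipschitz, and elementary Gaussian calculations give
\begin{equation}\label{eq:Psi}
\Psi_2'=-2\Psi_1,\qquad \Psi_0(t)=\Psi_2(t)+t\Psi_1(t),\qquad \Psi_0(t+1)\le\Psi_2(t)\le\Psi_0(t)\le\tfrac12 .
\end{equation}

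\section{Main results}\label{sec:main}

\begin{defn}
Let $U$ be $L$-smooth. Put $t(x):=\frac12\min\{\sigma|\nabla U(x)|,\varsigma\}$, $n(x):=\nabla U(x)/|\nabla U(x)|$ and
\[
M:=\Psi_0(t)\,(\Id-nn^\top)+\Psi_2(t)\,nn^\top .
\]
Where $\nabla U=0$ we have $M=\Id/2$ for any choice of unit vector $n$. Define
\[
\calD(f,g):=\int\nabla f\cdot M\nabla g\,\dif\pi,\qquad \calD(f):=\calD(f,f),\qquad
\Lambda:=\inf_{f\in H^1}\frac{\calD(f)}{\Var_\pi(f)} .
\]
\end{defn}

In the next two theorems
\[
\eta:=e^{C_0(1+\varsigma^2)}\,d^{-1/2},
\]
where $C_0$ is a sufficiently large absolute constant.

\begin{thm}\label{thm:exact}
Let $U$ be $L$-smooth and suppose that $\eta\le1/2$. Then
\[
(1-\eta)\,\sigma^2\Lambda\le\Gap(P)\le(1+\eta)\,\sigma^2\Lambda .
\]
\end{thm}

The error is relative and does not depend on the target. The theorem therefore applies to multimodal targets with arbitrarily small gap. Note that $\Psi_2(\varsigma/2)\lambda(\pi)\le\Lambda\le\lambda(\pi)/2$.

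\begin{thm}\label{thm:sharp}
Let $0<m\le L$, $\kappa=L/m$ and $\eta\le1/2$, and put
\[
c(\varsigma,\kappa):=\varsigma^2\min\big\{\Psi_0(\varsigma/2),\ (1+\kappa)\Psi_2(\varsigma/2)\big\}.
\]
\begin{enumerate}
\item For every $m$-strongly convex, $L$-smooth $U$, we have $\Gap(P)\ge(1-\eta)\,c(\varsigma,\kappa)/(\kappa d)$.
\item For some such $U$, we have $\Gap(P)\le(1+\eta\sqrt{\log d})\,c(\varsigma,\kappa)/(\kappa d)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:explicit}
Let $U$ be $L$-smooth with $\lambda(\pi)>0$. For every $d\ge1$ and $\sigma>0$,
\[
\Gap(P)\ge\frac1{50}\,(1+L\sigma^2)^{-d/2}\,\frac{\sigma^2}{\big(\lambda(\pi)^{-1/2}+0.6\,\sigma\big)^2}.
\]
\end{thm}

\begin{rem}
If $U$ is $m$-strongly convex then $\lambda(\pi)\ge m$. Since $(1+L\sigma^2)^{-d/2}\ge e^{-\varsigma^2/2}$ and $\sigma\sqrt m\le\varsigma$, Theorem~\ref{thm:explicit} exceeds \eqref{eq:old} by a factor of at least $75$ for all values of the parameters. The factor $(1+L\sigma^2)^{-d/2}$ is necessary. For $\pi=\mathcal N(0,\Id/L)$ it is the acceptance probability at the mode, and indicators of small balls show that it bounds $\Gap(P)$ from above.
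\end{rem}

\begin{rem}
Theorems~\ref{thm:exact} and~\ref{thm:sharp} are asymptotically exact when $\varsigma^2$ is at most a small multiple of $\log d$. A restriction of this order is needed. For $\pi=\mathcal N(0,\Id)$ and $\varsigma^2=3\log d$, the previous remark gives $\Gap(P)\le d^{-3/2+o(1)}$, whereas $\sigma^2\Lambda\ge\sigma^2\Psi_2(\varsigma/2)=d^{-11/8+o(1)}$. We have not optimized $C_0$. For larger $\varsigma$ we determine the worst-case gap only to within a factor $\mathcal O(\kappa d)$, by Theorem~\ref{thm:explicit} and the previous remark.
\end{rem}

\section{Coupling meets Poincar\'e}\label{sec:coupling}

Following \cite{ALPW24}, call a Markov kernel $Q$ on $\R^d$ \emph{$(\delta,\alpha)$-close coupling} if $|x-y|\le\delta$ implies $\|Q(x,\cdot)-Q(y,\cdot)\|_{\rm TV}\le1-\alpha$. We observe that this condition gives a pointwise inequality of the kind introduced by Haj\l asz \cite{Haj96}. The chaining argument which turns such an inequality into a gradient bound is borrowed from analysis on metric spaces; see \cite{Sha00}.

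\begin{prop}\label{prop:regularize}
Let $Q$ be $\pi$-invariant and $(\delta,\alpha)$-close coupling, with Dirichlet form $\calE_Q$. For every bounded Borel $f$ there is a bounded Lipschitz function $h$ such that
\[
\|f-h\|^2\le\frac2\alpha\,\calE_Q(f),\qquad \|\nabla h\|^2\le\frac8{\alpha\delta^2}\,\calE_Q(f).
\]
Consequently, if $\lambda(\pi)>0$,
\begin{equation}\label{eq:transfer}
\Gap(Q)\ge\frac{\alpha\,\delta^2}{2\,\big(\delta+2\lambda(\pi)^{-1/2}\big)^2}.
\end{equation}
\end{prop}

\begin{proof}
Define $g\ge0$ by $g(x)^2:=\alpha^{-1}\int(f(u)-f(x))^2Q(x,\dif u)$. Then $g$ is bounded and $\|g\|^2=2\calE_Q(f)/\alpha$. If $|x-y|\le\delta$, there is a probability measure $\zeta$ such that $\alpha\zeta$ is dominated by both $Q(x,\cdot)$ and $Q(y,\cdot)$. The triangle inequality in $\mathrm L^2(\zeta)$ gives
\[
|f(x)-f(y)|\le g(x)+g(y).
\]

Now let $\Gamma:[0,\ell]\to\R^d$ be any polygonal path from $y$ to $x$, parametrized by arc length. For $u\in(0,\delta)$, consider $y$, then the points $\Gamma(u+j\delta)$ with $j\ge0$ and $u+j\delta\le\ell$, then $x$. Consecutive points are within distance $\delta$. Summing the last inequality along this sequence and averaging over $u$ gives
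\[
|f(x)-f(y)|\le g(x)+g(y)+\frac2\delta\int_\Gamma g .
\]
Put
\[
h(x):=\inf\Big\{f(y)+g(y)+\frac2\delta\int_\Gamma g\Big\},
\]
the infimum being over all $y$ and all polygonal paths $\Gamma$ from $y$ to $x$. The previous display gives $h\ge f-g$, and the constant path gives $h\le f+g$.

Appending a segment to a path shows that $|h(x)-h(x')|\le\frac2\delta\int_{[x,x']}g$. Hence $h$ is Lipschitz. Lebesgue's differentiation theorem, applied on lines in a countable dense set of directions, gives $|\nabla h|\le2g/\delta$ almost everywhere. This proves the first claim. Finally
\[
\Var_\pi(f)^{1/2}\le\|f-h\|+\lambda(\pi)^{-1/2}\|\nabla h\|,
\]
which yields \eqref{eq:transfer}.
\end{proof}

The next lemma uses the pairing of $z$ with $-z$ from \cite{ALPW24}. We apply it to the overlap of two kernels and not only to the acceptance rate.

\begin{lem}\label{lem:overlap}
Let $U$ be $L$-smooth and $a>0$. Then $P$ is $(a\sigma,\alpha)$-close coupling with $\alpha=\Psi_0(a)(1+L\sigma^2)^{-d/2}$.
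\end{lem}

\begin{proof}
Let $y=x+\sigma v$ with $|v|\le a$. By symmetry assume $\pi(x)\ge\pi(y)$, so that any proposed point is at least as likely to be accepted from $y$ as from $x$. The common mass of $P(x,\cdot)$ and $P(y,\cdot)$ is then at least
\[
\int\Big(1\wedge\frac{\pi(x+\sigma z)}{\pi(x)}\Big)\,e^{-|z\cdot v|-|v|^2/2}\,\gamma(\dif z),
\]
because $\min\{\varphi_d(z),\varphi_d(z-v)\}\ge e^{-|z\cdot v|-|v|^2/2}\varphi_d(z)$. For at least one choice of sign, $U(x\pm\sigma z)-U(x)\le L\sigma^2|z|^2/2$. So the integral is at least
\[
\frac12\int e^{-L\sigma^2|z|^2/2}e^{-|z\cdot v|-|v|^2/2}\,\gamma(\dif z)
\ge\frac12(1+L\sigma^2)^{-d/2}\,\Ebb\,e^{-a|G|-a^2/2}=\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Combine \eqref{eq:transfer} with Lemma~\ref{lem:overlap} for $a=1.2$, and note that $a^2\Psi_0(a)/8>0.02$.
\end{proof}

\begin{rem}
Liu and Tong \cite{LT26} consider potentials which are the sum of a smooth and a Lipschitz function. In their range of step sizes they prove $(\delta,1/4)$-close coupling for all $\delta<\sigma/4$. Under a Poincar\'e inequality they deduce a gap of order $\sigma^4\lambda(\pi)^2$ for small $\sigma$, and they conjecture that the fourth power is an artifact of the method. Inequality \eqref{eq:transfer} confirms this: it gives $\Gap(P)\ge\frac18\big(1+8\sigma^{-1}\lambda(\pi)^{-1/2}\big)^{-2}$, which is of order $\sigma^2\lambda(\pi)$.
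\end{rem}

\section{Comparison with an anisotropic diffusion}\label{sec:comparison}

Rescaling space changes none of $\Gap(P)$, $\varsigma$, $\kappa$ and $\sigma^2\Lambda$, so from now on $L=1$. Put
\[
\epsilon:=d^{-1/2},\qquad T:=\varsigma/2,\qquad\theta:=\Psi_2(T).
\]
Then $\sigma=\varsigma\epsilon\lesssim\epsilon$ and $\theta\,\Id\preceq M\preceq\Id/2$, and $1/\theta\lesssim1$ by \eqref{eq:Psi}. Since $\eta\le1/2$ and $C_0$ is large, we may assume that $\sigma^2\le1/2$ and that every quantity $K\epsilon$ below is small.

Let $w$ be the projection of $\nabla U$ onto the ball of radius $\sqrt d$ about the origin. It is $1$-Lipschitz. Set
\[
b:=\sigma w,\qquad r:=|\nabla U-w|=(|\nabla U|-\sqrt d)_+,
\]
so that $t=|b|/2\le T$.

The proof of Theorem~\ref{thm:exact} has three steps. Integration by parts shows that $|\nabla U|^2$ and $\Delta U$ are close, even after weighting by an arbitrary Sobolev function. This allows us to expand $\calE(f,F)$ when $f$ has one derivative and $F$ has two. Proposition~\ref{prop:regularize} and a resolvent then supply those derivatives.

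\subsection{Integration by parts}

Write $\dv_\pi V:=\dv V-\nabla U\cdot V$. Let $A:=-\dv_\pi\nabla$ be the self-adjoint operator associated with the form $\|\nabla f\|^2$, and put
\[
N(F):=\|\nabla F\|+\|AF\|,\qquad F\in\Dom(A).
\]
We use two standard facts; see \cite[Chapter~3]{BGL14} for smooth $U$.

First, $C_c^\infty$ is a core for $A$. Indeed, if $u\in\mathrm L^2(\pi)$ is orthogonal to $(\Id+A)C_c^\infty$, then $u\in H^1_{\rm loc}$ by elliptic regularity. Testing against $\chi^2u$ gives $\|\chi u\|\le\|u\nabla\chi\|$ for all cutoffs $\chi$, so $u=0$.

Second, for vector fields $V,W$ with components in $H^1$, Bochner's identity holds:
\begin{equation}\label{eq:bochner}
\int\dv_\pi V\,\dv_\pi W\,\dif\pi=\int\Big\{\sum_{i,j}\partial_jV_i\,\partial_iW_j+V\cdot\nabla^2U\,W\Big\}\dif\pi .
\end{equation}
For $C_c^\infty$ fields this follows from $\partial_i\dv_\pi W=\dv_\pi\partial_iW-(\nabla^2U\,W)_i$ and two integrations by parts. It extends by density. In particular $\|\dv_\pi V\|\le\|\nabla V\|+\|V\|$. Also, every $F\in\Dom(A)$ has $\nabla F\in H^1$, and
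\begin{equation}\label{eq:hess}
\|AF\|^2=\|\nabla^2F\|^2+\int\nabla F\cdot\nabla^2U\,\nabla F\,\dif\pi .
\end{equation}
Hence $\|\nabla^2F\|\le N(F)$, and the function $h=|\nabla F|$ satisfies $\|h\|_H\le2N(F)$.

\begin{lem}\label{lem:div}
Let $h\in H^1$, and let $v$ be a $1$-Lipschitz vector field with $|v|\le3\sqrt d$. Then
\[
\|h\,\dv_\pi v\|\le6\sqrt d\,\|h\|_H,\qquad\|hr\|\le6\|h\|_H .
\]
Moreover $\Lambda\le1/2$.
\end{lem}

\begin{proof}
We have $h\dv_\pi v=\dv_\pi(hv)-\nabla h\cdot v$ and $|\nabla v|\le\sqrt d$. The first bound follows from $\|\dv_\pi(hv)\|\le\|\nabla(hv)\|+\|hv\|$. Where $r>0$ we have
\[
-\dv_\pi w=w\cdot\nabla U-\dv w\ge\sqrt d\,|\nabla U|-d=\sqrt d\,r,
\]
so the second bound follows from the first with $v=w$.

Taking $h=1$ shows that $\nabla U\in\mathrm L^2(\pi)$, whence $\|\partial_1U\|^2=\pi(\partial_1^2U)\le1$. If $\lambda(\pi)>0$, the Poincar\'e inequality for truncations of $x_1$ shows that $x_1\in H^1$. Then $1=\langle x_1-\pi(x_1),\partial_1U\rangle\le\Var_\pi(x_1)^{1/2}$. Thus $\lambda(\pi)\le1$ and $\Lambda\le1/2$.
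\end{proof}

\begin{lem}\label{lem:resolvent}
Let $h\in H^1$ and $F:=(\Id+\epsilon A)^{-1}h$. Then $\|\nabla F\|\le\|\nabla h\|$, $\Var_\pi(F)\ge\Var_\pi(h)-2\epsilon\|\nabla h\|^2$, and
\[
2\calD(h,F)-\calD(F)\ge\calD(F)+\epsilon\theta\|AF\|^2-K\epsilon\|\nabla h\|^2 .
\]
\end{lem}

\begin{proof}
The first two claims follow from the spectral theorem. Since $AF=(h-F)/\epsilon\in H^1$, the left-hand side of the third equals $\calD(F)+2\epsilon\calD(AF,F)$.

By \eqref{eq:Psi}, $M=\Psi_0(t)\Id-t\Psi_1(t)\,bb^\top/|b|^2$ with $t=|b|/2$. This is a $C$-Lipschitz function of $b$ in operator norm. Hence $\|\partial_iM\|_{\rm op}\le C\sigma$ and $\sum_i|(\partial_iM)\nabla F|^2\le C\varsigma^2|\nabla F|^2$. Integrating by parts and applying \eqref{eq:bochner} with $V=\nabla F$ and $W=M\nabla F$, we get
\begin{align*}
\calD(AF,F)&=\int\Big\{\sum_i\partial_i\nabla F\cdot\partial_i(M\nabla F)+\nabla F\cdot\nabla^2U\,M\nabla F\Big\}\dif\pi\\
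&\ge\theta\|\nabla^2F\|^2-C\varsigma\|\nabla^2F\|\|\nabla F\|-\|\nabla F\|^2\\
&\ge\frac\theta2\|\nabla^2F\|^2-K\|\nabla F\|^2 .
\end{align*}
By \eqref{eq:hess}, $\|\nabla^2F\|^2\ge\|AF\|^2-\|\nabla F\|^2$, which completes the proof.
\end{proof}

\subsection{One step of the chain}

\begin{prop}\label{prop:expansion}
For $f\in H^1$ and $F\in\Dom(A)$,
\[
|\calE(f,F)-\sigma^2\calD(f,F)|\lesssim\sigma^2\epsilon\,\|\nabla f\|\,N(F),\qquad
\|(\Id-P)F\|\lesssim\sigma\epsilon\,N(F).
\]
\end{prop}

The proof uses two lemmas, for which we need some notation. Put $x_s:=x+s\sigma z$ for $s\in[0,1]$, and $\nu(\dif x,\dif z):=\min\{\pi(x_0),\pi(x_1)\}\,\dif x\,\gamma(\dif z)$. Then
\begin{equation}\label{eq:form}
\calE(f,F)=\frac12\int\big(f(x_1)-f(x_0)\big)\big(F(x_1)-F(x_0)\big)\,\dif\nu .
\end{equation}
In the variables $(p,z)=(x_s,z)$ the measure $\nu$ becomes $\omega_s(p,z)\,\pi(\dif p)\gamma(\dif z)$. We define $\omega_s$ and its Gaussian approximation $\bar\omega_s$ by
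\begin{align*}
\omega_s(p,z)&:=\exp\Big(-\max_{\tau\in\{-s,1-s\}}\big\{U(p+\tau\sigma z)-U(p)\big\}\Big),\\
\bar\omega_s(p,z)&:=\exp\Big(-\max_{\tau\in\{-s,1-s\}}\big\{\tau\,b(p)\cdot z+\tau^2|b(p)|^2/2\big\}\Big).
\end{align*}
Bound each maximum from below by the average with weights $1-s$ and $s$. The terms linear in $z$ cancel, and smoothness gives
\begin{equation}\label{eq:envelope}
\omega_s\vee\bar\omega_s\le e^{\sigma^2|z|^2/8},\qquad
\big\|e^{\sigma^2|z|^2/8}\big\|_{\mathrm L^4(\gamma)}=(1-\sigma^2)^{-d/8}\lesssim1 .
\end{equation}
The $\mathrm L^4(\gamma)$ and $\mathrm L^2(\gamma)$ norms of polynomials of degree at most two are equivalent, with constants independent of $d$. So if $q(p,\cdot)$ is such a polynomial for every $p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dom}
\|q(x_s,z)\|_{\mathrm L^2(\nu)}\lesssim\|q\|_{\mathrm L^2(\pi\otimes\gamma)} .
\end{equation}

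Next put $\xi_s:=z+(\frac12-s)\,b(p)$. Completing the square shows that
\[
\bar\omega_s(p,z)\,\varphi_d(z)=\min\{\varphi_d(\xi_s-b/2),\ \varphi_d(\xi_s+b/2)\}.
\]
This is an even function of $\xi_s$. It is the product of $\varphi_1(|n\cdot\xi_s|+t)$ and the standard Gaussian density on $n^\perp$. The first factor has mass $2\Psi_0(t)$ and second moment $2\Psi_2(t)$. Therefore, for every $s$,
\begin{equation}\label{eq:moments}
\int\xi_s\,\bar\omega_s\,\dif\gamma=0,\qquad
\int z\,\xi_s^\top\,\bar\omega_s\,\dif\gamma=\int\xi_s\xi_s^\top\,\bar\omega_s\,\dif\gamma=2M(p).
\end{equation}

\begin{lem}\label{lem:weights}
Let $e_s(p):=\|\omega_s(p,\cdot)-\bar\omega_s(p,\cdot)\|_{\mathrm L^2(\gamma)}$. Then $\|he_s\|\lesssim\epsilon\|h\|_H$ for all $h\in H^1$ and $s\in[0,1]$.
\end{lem}

\begin{proof}
Let $S:=\{|\nabla U|<2\sqrt d\}$. Off $S$ we have $r\ge\sqrt d$, so \eqref{eq:envelope} gives $e_s\lesssim1\le\epsilon r$ there.

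For $p\in S$ and $|\tau|\le1$ put
\[
R_\tau(z):=U(p+\tau\sigma z)-U(p)-\tau\,b(p)\cdot z-\tau^2|b(p)|^2/2 .
\]
We have $|\omega_s-\bar\omega_s|\le(\omega_s\vee\bar\omega_s)(|R_{-s}|+|R_{1-s}|)$. By \eqref{eq:envelope},
\[
e_s(p)\lesssim\|R_{-s}\|_{\mathrm L^4(\gamma)}+\|R_{1-s}\|_{\mathrm L^4(\gamma)} .
\]
We bound the fluctuation and the mean of $R_\tau$ separately.

The gradient of $R_\tau$ is $\tau\sigma(\nabla U(p+\tau\sigma z)-w(p))$, which has length at most $\sigma(\sigma|z|+r(p))$. The Gaussian Poincar\'e inequality in $\mathrm L^4$, namely $\|R-\gamma(R)\|_{\mathrm L^4(\gamma)}\le C\|\nabla R\|_{\mathrm L^4(\gamma)}$ \cite{Pis86}, gives
\[
\|R_\tau-\gamma(R_\tau)\|_{\mathrm L^4(\gamma)}\lesssim\epsilon\,(1+r(p)).
\]

For the mean, the heat equation gives
\[
\gamma(R_\tau)=\frac{\tau^2\sigma^2}2\big(\dv v_\tau-|w|^2\big)(p),\qquad
v_\tau(p):=\int_0^1\Ebb\,\nabla U(p+\tau\sigma\sqrt u\,Z)\,\dif u .
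\]
The field $v_\tau$ is $1$-Lipschitz, and $|v_\tau-\nabla U|\le\varsigma\le\sqrt d$. On the open set $S$ it therefore agrees with its projection $\hat v_\tau$ onto the ball of radius $3\sqrt d$. On $S$,
\[
\big|\dv v_\tau-|w|^2\big|
\le|\dv_\pi\hat v_\tau|+|v_\tau-\nabla U||\nabla U|+|\nabla U|^2-|w|^2
\le|\dv_\pi\hat v_\tau|+2\varsigma\sqrt d+3\sqrt d\,r .
\]
Altogether, almost everywhere on $\R^d$,
\[
e_s\lesssim\epsilon(1+r)+\epsilon^2\big(|\dv_\pi\hat v_{-s}|+|\dv_\pi\hat v_{1-s}|\big).
\]
Lemma~\ref{lem:div} completes the proof.
\end{proof}

\begin{lem}\label{lem:increments}
For $F\in C_c^\infty$ and $s\in[0,1]$, with $\xi_s$ evaluated at $p=x_s$,
\[
\big\|\sigma^{-1}\big(F(x_1)-F(x_0)\big)-\xi_s\cdot\nabla F(x_s)\big\|_{\mathrm L^2(\nu)}\lesssim\epsilon N(F).
\]
\end{lem}

\begin{proof}
Put $\psi(u):=F(x_u)/\sigma$ and $k:=b\cdot\nabla F$. Since $\Delta F=\nabla U\cdot\nabla F-AF$,
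\[
\psi''(u)-k(x_u)=\sigma\big\{(z\cdot\nabla^2F\,z-\Delta F)-AF+(\nabla U-w)\cdot\nabla F\big\}(x_u).
\]
The first term in braces has $\mathrm L^2(\gamma)$ norm $\sqrt2\,|\nabla^2F|$, and the last is at most $r|\nabla F|$ in absolute value. By \eqref{eq:dom} and Lemma~\ref{lem:div} with $h=|\nabla F|$,
\[
\|\psi''(u)-k(x_u)\|_{\mathrm L^2(\nu)}\lesssim\epsilon N(F).
\]
Next, $|\nabla k|\le\sigma|\nabla F|+\varsigma|\nabla^2F|$, and $k(x_u)-k(x_s)=\sigma\int_s^uz\cdot\nabla k(x_{u'})\,\dif u'$ holds $\nu$-almost everywhere. By \eqref{eq:dom} this difference also has $\mathrm L^2(\nu)$ norm $\lesssim\epsilon N(F)$. We may thus replace $\psi''(u)$ by $k(x_s)$ in Taylor's formula
\[
\psi(1)-\psi(0)=\psi'(s)+\int_s^1(1-u)\psi''(u)\,\dif u-\int_0^su\,\psi''(u)\,\dif u ,
\]
at the stated cost. The right-hand side becomes $z\cdot\nabla F(x_s)+(\frac12-s)k(x_s)=\xi_s\cdot\nabla F(x_s)$.
\end{proof}

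\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
By density we may take $f,F\in C_c^\infty$. Substitute $f(x_1)-f(x_0)=\sigma\int_0^1z\cdot\nabla f(x_s)\,\dif s$ in \eqref{eq:form}, and apply Lemma~\ref{lem:increments} and \eqref{eq:dom} for each $s$. Up to an error $\lesssim\sigma^2\epsilon\|\nabla f\|N(F)$, we find that $\calE(f,F)$ equals
\[
\frac{\sigma^2}2\int_0^1\!\!\iint\big(z\cdot\nabla f(p)\big)\big(\xi_s\cdot\nabla F(p)\big)\,\omega_s(p,z)\,\gamma(\dif z)\,\pi(\dif p)\,\dif s .
\]
Replacing $\omega_s$ by $\bar\omega_s$ changes this by at most $K\sigma^2\sup_s\int e_s|\nabla f||\nabla F|\,\dif\pi$. By Lemma~\ref{lem:weights} with $h=|\nabla F|$, this error is of the same size. By \eqref{eq:moments}, what remains is $\sigma^2\calD(f,F)$.

For the second claim, write $(P-\Id)F(x)=\int(F(x_1)-F(x_0))\,\omega_0(x,z)\,\gamma(\dif z)$, and note that $\omega_0\le1$. Use Lemma~\ref{lem:increments} with $s=0$ and Jensen's inequality, and then Lemma~\ref{lem:weights}. Up to an error of norm $\lesssim\sigma\epsilon N(F)$, the integral equals $\sigma\nabla F\cdot\int\xi_0\bar\omega_0\,\dif\gamma$. This vanishes by \eqref{eq:moments}.
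\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\emph{Lower bound.} Let $f$ be bounded with $\Var_\pi(f)=1$, and write $\calE(f)=\sigma^2\beta^2$ with $\beta\ge0$. We must show that $\beta^2\ge(1-K\epsilon)\Lambda$. Since $\Lambda\le1/2$, we may assume $\beta\le1$.

Proposition~\ref{prop:regularize} and Lemma~\ref{lem:overlap} with $a=1$ provide $h\in H^1$ such that $\|f-h\|\lesssim\sigma\beta$ and $\|\nabla h\|\lesssim\beta$. Let $F:=(\Id+\epsilon A)^{-1}h$. Since $\calE(f-F)\ge0$,
\[
\calE(f)\ge2\calE(h,F)-\calE(F)+2\langle f-h,(\Id-P)F\rangle .
\]
Divide by $\sigma^2$, and apply Proposition~\ref{prop:expansion} and then Lemma~\ref{lem:resolvent}:
\begin{align*}
\beta^2&\ge2\calD(h,F)-\calD(F)-K\epsilon\beta N(F)\\
&\ge\calD(F)+\epsilon\big(\theta\|AF\|^2-K\beta\|AF\|\big)-K\epsilon\beta^2\\
&\ge\calD(F)-K\epsilon\beta^2 .
\end{align*}
Also $\Var_\pi(F)\ge\Var_\pi(h)-K\epsilon\ge1-K\epsilon$. Hence $(1+K\epsilon)\beta^2\ge(1-K\epsilon)\Lambda$, as required.

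\emph{Upper bound.} Let $h\in H^1$ satisfy $\Var_\pi(h)=1$ and $\calD(h)=\beta^2\le1$. Then $\|\nabla h\|\lesssim\beta$. Again let $F:=(\Id+\epsilon A)^{-1}h$. Since $\calD(h)\ge2\calD(h,F)-\calD(F)$, Lemma~\ref{lem:resolvent} gives
\begin{equation}\label{eq:minimizer}
\calD(F)+\epsilon\theta\|AF\|^2\le(1+K\epsilon)\beta^2,\qquad\Var_\pi(F)\ge1-K\epsilon .
\end{equation}
By Proposition~\ref{prop:expansion} and Young's inequality,
\[
\sigma^{-2}\calE(F)\le\calD(F)+K\epsilon\beta(\beta+\|AF\|)\le\calD(F)+\epsilon\theta\|AF\|^2+K\epsilon\beta^2\le(1+K\epsilon)\beta^2 .
\]
Letting $\beta^2$ tend to $\Lambda$ gives $\Gap(P)\le(1+K\epsilon)\sigma^2\Lambda$. \qed

\section{The optimal constant}\label{sec:optimal}

We keep $L=1$, so that $m=1/\kappa$. Put
\[
\Lambda_0:=\min\{m\Psi_0(T),\ (m+1)\Psi_2(T)\}.
\]
Then $\sigma^2\Lambda_0=c(\varsigma,\kappa)/(\kappa d)$. After enlarging $C_0$, Theorem~\ref{thm:sharp} follows from Theorem~\ref{thm:exact} and the next two propositions.

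The first uses duality together with the inequality $(\Delta F)^2\le d\,|\nabla^2F|^2$. This is the mechanism of Lichnerowicz's eigenvalue bound and of the dimensional variance inequalities in \cite{Ngu14}.

\begin{prop}
If $U$ is $m$-strongly convex and $1$-smooth, then $\Lambda\ge(1+\epsilon)^{-2}\Lambda_0$.
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{eq:calculus}
\chi(t):=(m+t^2/T^2)\,\Psi_2(t)\ge\Lambda_0\qquad\text{for }0\le t\le T .
\end{equation}
This holds at the endpoints, since $\chi(0)=m/2$ and $\chi(T)=(m+1)\Psi_2(T)$. At an interior critical point, \eqref{eq:Psi} gives
\[
(t^2/T^2)\,\Psi_2(t)=(m+t^2/T^2)\,t\Psi_1(t)\ge m\,t\Psi_1(t).
\]
At such a point $\chi(t)\ge m(\Psi_2(t)+t\Psi_1(t))=m\Psi_0(t)\ge m\Psi_0(T)$. This proves \eqref{eq:calculus}.

Let $f\in H^1$ have mean zero and $\|f\|=1$. Since $\lambda(\pi)\ge m$, we can solve $AF=f$. By \eqref{eq:hess},
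\[
\|\nabla^2F\|^2+m\|\nabla F\|^2\le1 .
\]
Moreover
\[
\epsilon\|w\cdot\nabla F\|\le\epsilon\|\nabla U\cdot\nabla F\|=\epsilon\|\Delta F+f\|\le\|\nabla^2F\|+\epsilon .
\]
Since $\epsilon|w|=t/T$, these two inequalities yield
\[
\int\Big\{m\big(|\nabla F|^2-(n\cdot\nabla F)^2\big)+(m+t^2/T^2)(n\cdot\nabla F)^2\Big\}\dif\pi\le(1+\epsilon)^2 .
\]
By \eqref{eq:calculus} and $m\Psi_0(t)\ge\Lambda_0$, the integrand is at least $\Lambda_0\,\nabla F\cdot M^{-1}\nabla F$. Therefore
\[
1=\Big(\int\nabla f\cdot\nabla F\,\dif\pi\Big)^2\le\calD(f)\int\nabla F\cdot M^{-1}\nabla F\,\dif\pi\le\frac{(1+\epsilon)^2}{\Lambda_0}\,\calD(f).\qedhere
\]
\end{proof}

\begin{prop}
There is an $m$-strongly convex, $1$-smooth $U$ for which $\Lambda\le(1+K\epsilon\sqrt{\log d})\,\Lambda_0$.
\end{prop}

\begin{proof}
We give one example for each term in the minimum. Let $X\sim\pi$.

First take $U(x)=\frac12(mx_1^2+x_2^2+\dots+x_d^2)$ and $f(x)=x_1$. Then $\Var_\pi(f)=1/m$. The variable $|\nabla U(X)|^2$ dominates a $\chi^2_{d-1}$ variable, so $\pi(T-t)\lesssim\epsilon$. Hence
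\[
\Lambda\le m\,\pi(\Psi_0(t))\le(1+K\epsilon)\,m\Psi_0(T).
\]

Next take $U(x)=u(|x|)$, where
\[
u'(\rho)=\min\{\rho,\ \rho_0+m(\rho-\rho_0)\},\qquad\rho_0^2:=d-2\sqrt{d\log d}.
\]
The eigenvalues of $\nabla^2U$ are $u''(\rho)$ and $u'(\rho)/\rho$, and both lie in $[m,1]$. Since $\rho^2/2-u(\rho)$ is nondecreasing, $|X|^2$ stochastically dominates a $\chi_d^2$ variable. The bound $\Pbb(\chi_d^2\le d-2\sqrt{dy})\le e^{-y}$ of \cite[Lemma~1]{LM00} and the identity $\Ebb[1/\chi_d^2]=1/(d-2)$ then give
\[
\Pbb(|X|<\rho_0)\le\frac1d,\qquad\Ebb|X|^{-2}\le\frac1{d-2}.
\]
The Cram\'er--Rao inequality for the density of $|X|$, which is proportional to $\rho^{d-1}e^{-u(\rho)}$, gives
\[
\frac1{\Var(|X|)}\le\Ebb\Big[u''(|X|)+\frac{d-1}{|X|^2}\Big]\le m+\frac1d+\frac{d-1}{d-2}.
\]
Take $f(x)=|x|$, so that $\nabla f=n$ and $\calD(f)=\pi(\Psi_2(t))$. On $\{|x|\ge\rho_0\}$ we have $t\ge T\epsilon\rho_0\ge T(1-2\epsilon\sqrt{\log d})$. Hence $\calD(f)\le\Psi_2(T)+K\epsilon\sqrt{\log d}$, and
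\[
\Lambda\le(1+K\epsilon\sqrt{\log d})\,(m+1)\Psi_2(T).\qedhere
\]
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{The choice of step size}

The ratio $\Psi_2(t)/\Psi_0(t)=\Ebb[(G-t)^2\mid G>t]$ decreases strictly from $1$ to $0$, because the overshoot $G-t$ has conditional density proportional to $e^{-ty-y^2/2}$ on $y>0$. Let $t_\kappa$ be the point at which it equals $1/(1+\kappa)$. Let $t_\star\approx1.1906$ be the maximizer of the log-concave function $t^2\Psi_0(t)$.

\begin{cor}
For $\kappa\ge1$, the constant $c(\varsigma,\kappa)$ is maximized at $\varsigma=2\min\{t_\kappa,t_\star\}$. This equals the classical value $2t_\star\approx2.38$ if and only if $\kappa\ge(2-t_\star^2)/(t_\star^2-1)\approx1.395$.
\end{cor}

\begin{proof}
For $t\le t_\kappa$ we have $c(2t,\kappa)=4t^2\Psi_0(t)$. For $t>t_\kappa$ we have $c(2t,\kappa)=4(1+\kappa)t^2\Psi_2(t)$, which is decreasing because $(t^2\Psi_2)'=2t(2\Psi_2-\Psi_0)<0$ there. This proves the first claim. At $t_\star$ we have $2\Psi_0=t\varphi_1$. Together with $\Psi_1=\varphi_1-t\Psi_0$ and \eqref{eq:Psi}, this gives $\Psi_2/\Psi_0=t_\star^2-1$, and the second claim follows.
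\end{proof}

\begin{example}
When $m=L$ the only targets are the translates of $\mathcal N(0,\Id/L)$. For these, Theorem~\ref{thm:sharp} gives
\[
\lim_{d\to\infty}d\,\Gap(P)=\varsigma^2\min\{\Psi_0(\varsigma/2),\ 2\Psi_2(\varsigma/2)\},
\]
which sharpens the upper and lower bounds of \cite[Section~5.4]{ALPW22} to an equality. The limit is largest at $\varsigma\approx1.85$. There it is about $0.608$, and the limiting acceptance rate $2\Psi_0(\varsigma/2)$ is about $0.355$. At $\varsigma=2.38$ the limit is about $0.55$, and the distance from the mode relaxes more slowly than any coordinate. The optimal value also maximizes $\varsigma^2\Psi_2(\varsigma/2)$, which is the criterion of \cite{JLM14} at equilibrium.
\end{example}

\subsection{Product targets}

In the setting of \cite{RGG97}, Theorem~\ref{thm:exact} reduces the gap to a one-dimensional problem.

\begin{cor}\label{cor:product}
Let $\pi=\mu^{\otimes d}$, where $\mu\propto e^{-u}$ on $\R$, $u'$ is Lipschitz and $\lambda(\mu)>0$. Let $\sigma=\ell/\sqrt d$, $\calI:=\mu(u'^2)$ and $\bar t:=\ell\sqrt{\calI}/2$. Then $d\,\Gap(P)\to\ell^2\Theta$ as $d\to\infty$, where
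\[
\Theta:=\inf_{f\in H^1(\mu)}\frac{\Psi_0(\bar t)\,\mu(f'^2)-\big(\Psi_0(\bar t)-\Psi_2(\bar t)\big)\,\mu(f'u')^2/\calI}{\Var_\mu(f)} .
\]
\end{cor}

The limiting diffusion of \cite{RGG97} has gap $\ell^2\Psi_0(\bar t)\lambda(\mu)$. It misses the rank-one term in the numerator, and the Gaussian example shows that this term can lower the infimum.

\begin{proof}
Rescale so that $L=1$. Then $\varsigma=\ell$ and $0<\calI=\mu(u'')\le1$. By Theorem~\ref{thm:exact} it suffices to show that $\Lambda\to\Theta$. Implied constants may depend on $\mu$ and $\ell$.

For $f\in C_c^\infty(\R)$ take $F=\epsilon\sum_if(x_i)$, which has variance $\Var_\mu(f)$. By the law of large numbers, $t\to\bar t$, $|\nabla F|^2\to\mu(f'^2)$ and $n\cdot\nabla F\to\mu(f'u')/\sqrt{\calI}$ in probability. All three are bounded. Hence $\limsup\Lambda\le\Theta$.

For the converse, apply \eqref{eq:minimizer} with $\beta^2\le\Lambda+\epsilon$, and use $\calD(F)\ge(1-K\epsilon)\Lambda$. This gives functions $F=F_d$ with
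\[
N(F)=\mathcal O(1),\qquad\Var_\pi(F)\ge1-o(1),\qquad\calD(F)\le\Lambda+o(1).
\]
Put $h=|\nabla F|$, so that $\|h\|_H=\mathcal O(1)$.

Let $E_i$ denote integration over $x_i$, and let $D_i=\Id-E_i$. These are commuting orthogonal projections. For any $q_1,\dots,q_d$ and $i\ne j$ we therefore have $\langle D_iq_i,D_jq_j\rangle\le\|D_jq_i\|\|D_iq_j\|$. The Poincar\'e inequality for $\mu$ gives
\begin{equation}\label{eq:ES}
\Big\|\sum_iD_iq_i\Big\|^2\le\sum_i\|q_i\|^2+\frac1{\lambda(\mu)}\sum_{i\ne j}\|\partial_jq_i\|^2 .
\end{equation}
Apply this to $q_i=\psi(x_i)h$, where $\psi$ is bounded and $\mu(\psi)=0$. Since $E_iq_i=E_i[\psi(x_i)D_ih]$, we also have $\|\sum_iE_iq_i\|^2\le d\,\|\psi\|_\infty^2\|\nabla h\|^2/\lambda(\mu)$. Hence
\begin{equation}\label{eq:LLN}
\Big\|h\cdot\frac1d\sum_i\psi(x_i)\Big\|\to0 .
\end{equation}

Taking $\psi=u''-\calI$ gives $\int h^2|\Delta U/d-\calI|\,\dif\pi\to0$. We now pass from $\Delta U$ to $|\nabla U|^2$. On $S=\{|\nabla U|<2\sqrt d\}$, apply Lemma~\ref{lem:div} to the projection of $\nabla U$ onto the ball of radius $3\sqrt d$. Off $S$, use $\sqrt d\le r$, $|\nabla U|\le2r$ and $\|hr\|=\mathcal O(1)$. We obtain
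\begin{equation}\label{eq:gradLLN}
\int h^2\,\big||\nabla U|^2/d-\calI\big|\,\dif\pi\to0 .
\end{equation}
Both $|t-\bar t|$ and $|1-|\nabla U|^2/(d\calI)|$ are bounded by a multiple of $||\nabla U|^2/d-\calI|$. So
\begin{equation}\label{eq:frozen}
\calD(F)=\Psi_0(\bar t)\|\nabla F\|^2-\big(\Psi_0(\bar t)-\Psi_2(\bar t)\big)\frac{\|\nabla U\cdot\nabla F\|^2}{d\,\calI}+o(1).
\end{equation}

Let $g$ be $u'$ clipped to $[-R,R]$, and let $V=(g(x_i))_{i\le d}$. Then $|\nabla U-V|^2\le|\nabla U|^2-|V|^2$. By \eqref{eq:gradLLN} and \eqref{eq:LLN} with $\psi=g^2-\mu(g^2)$,
\[
\epsilon^2\|(\nabla U-V)\cdot\nabla F\|^2\le\big(\calI-\mu(g^2)\big)\|h\|^2+o(1).
\]
With $q_i=g(x_i)\partial_iF$, the right-hand side of \eqref{eq:ES} is $\mathcal O(R^2)$. Hence, by the Cauchy--Schwarz inequality,
\[
\epsilon\|V\cdot\nabla F\|\le\Big(\sum_i\|E_i[g(x_i)\partial_iF]\|^2\Big)^{1/2}+o(1).
\]
Replacing $g$ by $u'$ changes the square root by at most $\|u'-g\|_{\mathrm L^2(\mu)}\|h\|$. Letting $d\to\infty$ and then $R\to\infty$, we conclude that
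\[
\frac1d\|\nabla U\cdot\nabla F\|^2\le\sum_i\|E_i[u'(x_i)\partial_iF]\|^2+o(1).
\]
Insert this in \eqref{eq:frozen}, apply the definition of $\Theta$ in each coordinate, and use the Efron--Stein inequality:
\[
\calD(F)\ge\Theta\sum_i\|D_iF\|^2-o(1)\ge\Theta\Var_\pi(F)-o(1).
\]
Thus $\liminf\Lambda\ge\Theta$.
\end{proof}

\end{document}
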